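\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLA}{Claim}[section]

\begin{document}
\title{A Sharp Toughness Threshold for Hamiltonicity\\ in Small-Set Expanders of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chv\'atal conjectured in 1973 that every graph of toughness greater than $3/2$ is Hamiltonian. This is false, even for triangle-free graphs, and the toughness known to suffice in general is $10^{29}$. In this paper, we show that $3/2$ is the exact threshold for highly connected small-set expanders of large girth. For all $\eta,\varepsilon\in(0,1/2]$, there is a constant $C$ with the following property. Let $G$ be a large $n$-vertex graph of girth at least $C$ in which every set $X$ of at most $\eta n/C$ vertices has at least $C|X|$ neighbors. If $G$ is $(3/2+\varepsilon)$-tough and has connectivity at least $16/\eta$, then $G$ is Hamiltonian. Without the connectivity condition, toughness $4$ suffices. No regularity or density is assumed. The constant $3/2$ is best possible, and neither the girth condition nor the connectivity condition can be omitted.
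\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. For a graph $G$ and $X\subseteq V(G)$, let $\Gamma(X)$ be the set of vertices with a neighbor in $X$, and let $N(X)=\Gamma(X)\setminus X$ and $N[X]=\Gamma(X)\cup X$. We write $c(G)$ for the number of components and $\kappa(G)$ for the connectivity of $G$, and $[1,q]$ for $\{1,\ldots,q\}$. A pair $(A,B)$ of disjoint vertex sets is \emph{$m$-joined} if there is an edge between any $m$ vertices of $A$ and any $m$ vertices of $B$. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$ in which every adjacency eigenvalue but the largest has absolute value at most $\lambda$.

A graph $G$ is \emph{$t$-tough} if $|X|\ge t\,c(G-X)$ whenever $c(G-X)\ge2$. Chv\'atal~\cite{Chv} conjectured that some constant toughness forces a Hamiltonian cycle, and more specifically that any toughness above $3/2$ does. A recent preprint~\cite{Proof} proves the first conjecture with the constant $10^{29}$. The second is false. The threshold for a $2$-factor is already $2$~\cite{EJKS}, and Bauer, Broersma, and Veldman~\cite{BBV} found non-Hamiltonian graphs of toughness approaching $9/4$. The true threshold is unknown.

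Bauer, van den Heuvel, and Schmeichel~\cite{BHS95,BHS96} began the study of these questions for triangle-free graphs, and Alon~\cite{Alon} showed that large toughness is compatible with large girth. Shan~\cite{ShanT} recently constructed triangle-free graphs with no $2$-factor and toughness approaching $2$. It is natural to ask how much toughness forces a Hamiltonian cycle when short cycles are absent. The positive results with small constants that we know of concern classes rich in short cycles, such as chordal graphs, claw-free graphs, and dense graphs. The closest to our work is Shan's theorem~\cite{ShanD} that large $4$-tough dense almost regular graphs are Hamiltonian.

We answer the question under a sparse analogue of linear minimum degree. An $n$-vertex graph is an \emph{$(\eta,C)$-expander} if
\[
|N(X)|\ge C|X|\qquad\text{whenever}\qquad |X|\le \eta n/C .
\]
Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} proved that, for large $C$, a $(1/2,C)$-expander is Hamiltonian if any two disjoint sets of $n/(2C)$ vertices are joined by an edge. For small $\eta$ the situation is quite different. An $(\eta,C)$-expander may be disconnected, may have very unequal degrees, and may have most of its vertices in an independent set. So toughness is a real restriction in this class. Our main result is the following.

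\begin{THM}\label{thm:main}
For all $\eta,\varepsilon\in(0,1/2]$, there exist $C$ and $n_0$ such that the following holds. Let $G$ be an $(\eta,C)$-expander on $n\ge n_0$ vertices in which at most $n/C$ vertices lie on cycles of length less than $C$. Then $G$ is Hamiltonian if
\begin{enumerate}[(i)]
\item $G$ is $(3/2+\varepsilon)$-tough and $\kappa(G)\ge16/\eta$; or
\item $G$ is $4$-tough.
\end{enumerate}
\end{THM}

The condition on short cycles is needed in (i). The graphs of~\cite{BBV} have $17\ell+8$ vertices, $\ell$ of which are adjacent to all others. For large $\ell$ they are therefore highly connected $(1/24,C)$-expanders for every $C\ge3$. The next theorem shows that $3/2$ is best possible and that a connectivity condition is also needed.

\begin{THM}\label{thm:sharp}
\begin{enumerate}[(a)]
\item For all $t<3/2$ and $C\ge1$, there are arbitrarily large $t$-tough $(1/24,C)$-expanders with girth and connectivity at least $C$ and with no $2$-factor.
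\item For every $t<2$, there is $\eta>0$ such that for every $C\ge1$ there are arbitrarily large non-Hamiltonian $t$-tough $(\eta,C)$-expanders of girth at least $C$.
\end{enumerate}
\end{THM}

Part (b) adapts the construction in~\cite{ShanT}. It places the best constant in Theorem~\ref{thm:main}(ii) between $2$ and $4$. We do not determine that constant, nor the threshold for all triangle-free graphs.

Theorem~\ref{thm:main} applies to subgraphs of sparse pseudorandom graphs.

\begin{COR}\label{cor:host}
For all $\alpha,\varepsilon\in(0,1/2]$, there exists $K$ such that the following holds. Let $J$ be an $(n,d,\lambda)$-graph with $n\ge K$ and $d\ge K\lambda>0$ in which at most $n/K$ vertices lie on cycles of length less than $K$. A spanning subgraph $G$ of $J$ with minimum degree at least $\alpha d$ is Hamiltonian if it is $4$-tough, or if it is $(3/2+\varepsilon)$-tough and $\kappa(G)\ge64/\alpha$.
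\end{COR}

For large fixed $d$, a random $d$-regular graph satisfies the hypotheses on $J$ with high probability (see~\cite{Fri} for the eigenvalues). Without toughness, its spanning subgraphs need minimum degree about $d/2$ to be guaranteed Hamiltonian~\cite{CEGKO}.

Our proof follows the absorbing strategy of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. We set aside a bounded number of small bipartite subgraphs, cover the remaining vertices by few paths, and attach the paths to these subgraphs. Toughness is used three times: to find the paths, to balance the bipartite subgraphs, and, in case (ii), to connect them. The pieces are joined along an Euler circuit, as in~\cite{KLOS,ShanD}.

Section~2 collects the lemmas, Section~3 proves Theorem~\ref{thm:main}, and Section~4 proves Corollary~\ref{cor:host} and Theorem~\ref{thm:sharp}.

\section{Preliminary results}

Given a partition of $V(G)$, an \emph{Euler matching} is a matching of edges between distinct parts that becomes a connected multigraph with all degrees even when each part is contracted to a vertex.

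\begin{LEM}\label{lem:euler}
Let $V(G)$ be partitioned into at most $k$ parts, each of size at least $4k$. If $G$ is $4$-tough or $4k$-connected, then there is an Euler matching with fewer than $2k$ edges.
\end{LEM}

\begin{proof}
For one part, take the empty matching. The $4$-tough case is due to Shan~\cite[Lemma~2.6]{ShanD}. If $G$ is $4k$-connected, deleting fewer than $4k$ vertices leaves a connected graph that meets every part. So we can greedily choose a matching that forms two edge-disjoint spanning trees on the parts. Adding suitable edges of the second tree to the first makes all degrees even.
\end{proof}

\begin{LEM}\label{lem:layers}
Let $D$ be a positive integer, and let $W$ be a vertex set of a graph with $|N(X)|\ge D|X|$ for all $X\subseteq W$. Then there are an ordering of $W$ and pairwise disjoint $D$-sets $\Phi(w)\subseteq N(w)$, $w\in W$, such that every vertex of $\Phi(w)\cap W$ precedes $w$.
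\end{LEM}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being trivial. Choose $X\subseteq W$ maximizing $D|X|-|N(X)\setminus W|$. This quantity is $0$ for $\emptyset$ and at most $0$ for $W$, so we may take $X\ne W$. By maximality, every $Y\subseteq W\setminus X$ has at least $D|Y|$ neighbors outside $W\cup N(X)$. Hall's theorem gives disjoint sets $\Phi(w)$ outside $W\cup N(X)$ for $w\in W\setminus X$. List these vertices first and apply induction to $X$. The sets obtained for $X$ lie in $N[X]$, so they avoid the earlier ones.
\end{proof}

The next lemma is a bipartite relative of the theorem in~\cite{DMMPS}, with prescribed edges. We prove it directly using P\'osa's rotations~\cite{Posa}. Rotating inside prescribed intervals of a path is an idea used in~\cite{HKS,DMMPS}. Here we keep one interval free of pivots, and rebuild it each time it is used.

\begin{LEM}\label{lem:hub}
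Let $H$ be a bipartite graph whose sides $A,B$ form an $m$-joined pair. Let $K,U\subseteq V(H)$ be disjoint, and suppose that
\begin{enumerate}[(1)]
\item $|V(H)|\ge2|K|+280m$ and $|U|\le m$;
\item $|N(X)\cap K|>2|X|$ for every nonempty $X\subseteq A$ or $X\subseteq B$ with $|X|<2m$;
\item $|U\cap A|-|U\cap B|=2(|A|-|B|)$.
\end{enumerate}
Then for every perfect matching $M$ of new edges on $U$, the multigraph $H+M$ has a Hamiltonian cycle containing $M$.
\end{LEM}

\begin{proof}
Call a cycle on $V(H)$ \emph{admissible} if it contains $M$ and each of its other edges joins $A$ to $B$. Such an edge is \emph{false} if it is not in $H$. A subpath is \emph{free} if it avoids $K\cup U$.

By (3), the vertices of $A\setminus U$ and the edges of $M$ inside $A$ are together as numerous as the corresponding objects in $B$. Arrange these objects alternately, followed by the $A$--$B$ edges of $M$. This gives an admissible cycle, and by (1) and (3) we can begin it with $60m$ vertices outside $K\cup U$. Among admissible cycles $Q$ with a free subpath $Z$ on at least $60m$ vertices, choose one with the fewest false edges and, subject to that, with $|Z|$ maximum. We show that $Q$ has no false edge.

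\smallskip\noindent\emph{Rotations.}
Let $P=v_1\cdots v_\ell$ be a subpath of $Q$. If $j\le\ell-2$, $v_j\notin U$, and $v_jv_\ell\in E(H)$, the \emph{rotation with pivot} $v_j$ replaces $v_jv_{j+1}$ by $v_jv_\ell$. It fixes the end $v_1$, keeps the edges of $M$, and adds no false edge. The new end is on the same side as $v_\ell$.

Let $Y$ be the set of ends obtained by sequences of rotations with pivots in a set $I\subseteq V(P)\setminus U$, including $v_\ell$. Write $Y^\pm$ for the set of neighbors of $Y$ along $P$. Then
\begin{equation}\label{eq:posa}
N(Y)\cap I\subseteq Y^\pm.
\end{equation}
Indeed, let $x\in I$ be adjacent to $y\in Y$, and consider a sequence leading to $y$. The edges at $x$ do not change until $x$ is a pivot, and at that moment a neighbor of $x$ along $P$ becomes an end. If $x$ is never a pivot, then its successor on the last path is $y$ or becomes an end after one more rotation.

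Call $v_j$ \emph{flexible} if rotations of $v_1\cdots v_j$ give at least $m$ ends. We claim that fewer than $14m$ vertices of $P$ are not flexible. We may assume $\ell\ge12m$. Let $I=\{v_1,\ldots,v_{12m}\}\setminus U$. This set has at least $5m$ vertices on each side. Call $X\subseteq A\cap V(P)$ \emph{closed} if $N(X)\cap I\subseteq X^\pm$. No closed set has $m\le|X|<2m$, since then $|N(X)\cap I|>4m>|X^\pm|$. Unions of closed sets are closed. Hence the union $X_0$ of all closed sets of size less than $m$ has size less than $m$. By \eqref{eq:posa}, every $v_j\in A\setminus X_0$ with $j\ge12m$ is flexible. The same argument applies to $B$, and the claim follows.

A \emph{split} of a free subpath is an edge whose deletion leaves two paths, each of which gives at least $m$ ends when rotated with its outer end fixed. The two sets of ends lie on opposite sides. Fewer than $28m$ edges fail to be splits. Thus a free subpath on at least $60m$ vertices, traversed in a fixed direction, has a split going from $A$ to $B$ and a split going from $B$ to $A$.

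\smallskip\noindent\emph{The path $Z$ has at least $240m$ vertices.}
Suppose not. Split $Z$ into $Z_1,Z_2$, with sets of ends $Y_1,Y_2$. Fewer than $2m$ vertices have no neighbor in $Y_1\cup Y_2$. By (1), the path $Q-V(Z)$ has at least $2|K|+38m$ subpaths $uxyv$. In at most $2|K|+6m$ of them, $x$ or $y$ lies in $K\cup U$ or has no neighbor in $Y_1\cup Y_2$. In fewer than $28m$ of them, $u$ or $v$ is not flexible from its own end of $Q-V(Z)$. Choose any other subpath $uxyv$.

Deleting $x$ and $y$ cuts $Q-V(Z)$ into two paths. Their sets of ends have size at least $m$ and lie on opposite sides, so after rotations we can rejoin them by an edge of $H$. Likewise, we can rotate $Z_1$ and $Z_2$ and join them through $xy$ by two edges of $H$. The new admissible cycle has no more false edges than $Q$ and has a longer free subpath, a contradiction.

\smallskip\noindent\emph{The cycle $Q$ has no false edge.}
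Suppose $ab$ is false, with $a\in A$. The path $Q-ab$ has a free subpath $Z'$ on at least $120m$ vertices. Fix one split of $Z'$ of each kind. They give four sets of ends, two on each side. Call a vertex \emph{good} if it has a neighbor in each of the two sets on the opposite side. Fewer than $2m$ vertices on each side are not good.

By (2) and \eqref{eq:posa}, rotations of $Q-ab$ with $b$ fixed and pivots in $K$ give at least $2m$ ends. So we reach a good end $a'\in A$. Fixing $a'$, we reach a good end $b'\in B$ in the same way. These rotations leave $Z'$ intact. Traverse the new path from $a'$ to $b'$, and delete whichever of the two splits goes from $A$ to $B$. Rotate the first piece of $Z'$ so that it ends at a neighbor of $b'$, and the second so that it ends at a neighbor of $a'$. Adding these two edges gives an admissible cycle with fewer false edges. One of the two pieces is a free subpath on at least $60m$ vertices, contrary to the choice of $Q$.
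\end{proof}

For the rest of this section, $G$ is an $(\eta,C)$-expander whose order $n$ is large in terms of all other parameters. Put $\theta=\eta/2$ and $\xi=\eta/C$. Applying expansion to a subset of size $\lfloor\xi n\rfloor$ gives
\begin{equation}\label{eq:large}
|\Gamma(X)|\ge\theta n\qquad\text{whenever}\qquad |X|\ge\xi n .
\end{equation}

\begin{LEM}\label{lem:reserve}
Let $D$ be a positive integer, let $C\ge8(D+1)$, and let $T^0\subseteq V(G)$ with $|T^0|\le\theta n/2$. We can remove at most $(D+1)\xi n$ vertices from $T^0$ so that the remaining set $T$ satisfies $|N(X)\setminus T|\ge D|X|$ whenever $|X|\le\theta n/(2D+2)$.
\end{LEM}

\begin{proof}
Start with $T=T^0$. The function $f(X)=|N[X]\setminus T|-(D+1)|X|$ is submodular. Let $\varphi$ be its minimum over sets of size at most $\theta n/(2D+2)$. By \eqref{eq:large}, such a set with $f(X)<0$ has size less than $\xi n$. Thus $\varphi\ge-(D+1)\xi n$.

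Suppose $\varphi<0$. The union of two minimizers has size less than $2\xi n\le\theta n/(2D+2)$, so their intersection is a minimizer. Hence some minimizer $X_0$ is contained in all the others. As $|N[X_0]|\ge(D+1)|X_0|$, the set $N[X_0]$ contains a vertex of $T$. Removing this vertex from $T$ increases $\varphi$ by one. Repeat until $\varphi=0$.
\end{proof}

\begin{LEM}\label{lem:pairs}
For every $\rho\in(0,\theta/12]$ and positive integer $r$, there is $\beta=\beta(\eta,\rho,r)>0$ such that the following holds for all large $C$. There are pairwise disjoint sets $A_1,B_1,\ldots,A_q,B_q\subseteq V(G)$ such that
\begin{enumerate}[(1)]
\item $|A_i|\ge\beta n$, $|B_i|=2|A_i|$, and $\sum_i|A_i|\le2\rho n$;
\item $(A_i,B_i)$ is $m_i$-joined, where $m_i=\lceil|A_i|/r\rceil$;
\item $|\Gamma(X)\cap\bigcup_iA_i|\ge\rho\theta n/4$ whenever $|X|\ge\xi n$.
\end{enumerate}
\end{LEM}

\begin{proof}
Fix $s>\max\{2r/\rho,\,2\cdot8^r\}$ and an integer $j$ with $(1-1/s)^j<\theta$. Put $\beta_1=\theta s^{-j}/2$ and $\beta=\rho\beta_1/2$, and assume $\xi\le\beta_1$. Call $U$ \emph{stable} if $|\Gamma(U')|>(1-1/s)|\Gamma(U)|$ for all $U'\subseteq U$ with $|U'|\ge|U|/s$.

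Start from any set of at least $\theta n/2$ vertices, and pass to a violating subset as long as possible. By \eqref{eq:large}, this happens fewer than $j$ times, so we reach a stable set of size at least $\beta_1n$. Hence there are disjoint stable sets $U_1,\ldots,U_q$, each of size at least $\beta_1n$, that cover all but at most $\theta n/2$ vertices.

Put each vertex of $U_i$ in $A_i$ independently with probability $\rho$. With high probability, $\rho|U_i|/2\le|A_i|\le2\rho|U_i|$ for all $i$. By Chernoff's bound, (3) fails for a given set of size $\lceil\xi n\rceil$ with probability at most $e^{-\rho\theta n/16}$. There are at most $(e/\xi)^{\lceil\xi n\rceil}$ such sets. For large $C$, we can therefore fix the sets $A_i$ with these sizes and with property (3).

Now choose $B_1,\ldots,B_q$ in turn. Write $a=|A_i|$. At most $6\rho n\le|\Gamma(U_i)|/2$ vertices lie in $\bigcup_hA_h$ or an earlier $B_h$. Let $B_i$ be a uniformly random $2a$-subset of the other vertices of $\Gamma(U_i)$. An $m_i$-set $X\subseteq A_i$ has size at least $|U_i|/s$, so at most a $2/s$ fraction of the available vertices lie outside $\Gamma(X)$. Thus (2) fails with probability at most
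\[
\binom a{m_i}\binom{2a}{m_i}\Bigl(\frac2s\Bigr)^{m_i}\le8^a\Bigl(\frac2s\Bigr)^{a/r}<1. \qedhere
\]
\end{proof}

The condition on short cycles is used only in the next lemma, which is also where the value $3/2$ arises.

\begin{LEM}\label{lem:cover}
Let $G$ be $(3/2+\varepsilon)$-tough, where $0<\varepsilon\le1/2$, and suppose that at most $n/C$ vertices lie on cycles of length less than $C$. If $|R|\le\varepsilon\theta n/4$, then $G-R$ has a spanning linear forest with at most $4n/C$ components.
\end{LEM}

\begin{proof}
Let $G'=G-R$ and $V'=V(G')$. We first show that
\begin{equation}\label{eq:def}
\Delta:=\sum_{v\in Y}\bigl(2-d_{G'-S}(v)\bigr)-2|S|\le2\xi n
\end{equation}
for all disjoint $S,Y\subseteq V'$. Suppose not. We may assume that $d_{G'-S}(v)\le1$ for all $v\in Y$. In $G'-S$, the set $Y$ then consists of $y_0$ isolated vertices, $y_1$ vertices whose neighbor is outside $Y$, and $y_2$ adjacent pairs. Thus $\Delta=2y_0+y_1+2y_2-2|S|$, and $y:=y_0+y_1+y_2>|S|+\xi n$.

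Deleting $R$, $S$, and at most $y_1$ further vertices leaves at least $y$ components. Hence $(3/2+\varepsilon)y\le|R|+|S|+y_1$, which gives $0<\Delta\le2|R|-2\varepsilon y$. Therefore
\[
|\Gamma(Y)|\le|R|+|S|+|Y|\le|R|+3y<4|R|/\varepsilon\le\theta n,
\]
contrary to \eqref{eq:large}. This proves \eqref{eq:def}.

Replace each edge of $G'$ by two opposite arcs, and let $a(P,P')$ count the arcs from $P$ to $P'$. By the max-flow min-cut theorem, the largest set of arcs with all in-degrees and out-degrees at most $2$ has size
\[
2|V'|-\max_{P,Q\subseteq V'}\bigl(2|P|-2|Q|-a(P,V'\setminus Q)\bigr).
\]
For $Y=P\setminus Q$ and $S=Q\setminus P$, we have $a(P,V'\setminus Q)\ge a(Y,V'\setminus Q)+a(P\cap Q,Y)=a(Y,V'\setminus S)$. So the maximum is at most $2\xi n$ by \eqref{eq:def}. Giving each chosen arc weight $1/2$, we obtain $x\in[0,1]^{E(G')}$ with weight at most $2$ at each vertex and total weight at least $|V'|-\xi n$.

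Take an extreme point $x$ of this polytope with maximum total weight. Its fractional edges are at most as numerous as the vertices of weight $2$ that they meet, and each such vertex meets at least two of them. So the fractional edges form disjoint cycles and contribute exactly $1$ at each vertex of these cycles. Replace each of these cycles by a maximum matching, losing at most $1/2$. We get a subgraph of maximum degree at most $2$. Delete one edge from each of its cycles. Since $G$ has at most $2n/C$ disjoint cycles, the resulting linear forest has at least $|V'|-\xi n-3n/C$ edges.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In both cases $G$ is $(3/2+\varepsilon)$-tough. Keep $\theta=\eta/2$ and $\xi=\eta/C$, and put
\[
k=\lfloor4/\eta\rfloor,\qquad L=4k+3,\qquad D=kL,\qquad \rho=\frac{\varepsilon\theta}{100},\qquad r=\Bigl\lceil\frac{1000L}{\theta}\Bigr\rceil .
\]
Let $\beta$ be given by Lemma~\ref{lem:pairs}. Constants implicit in $O(\cdot)$ depend only on $\eta$ and $\varepsilon$. Choose $\mu_0>0$ small in terms of $\eta$ and $\varepsilon$, and let $\mu_{a+1}=\mu_a^2$. Choose $C$ large, in particular with $1/C\le\mu_a$ for all $a\le\beta^{-4}+1$. Finally, choose $n_0$ large.

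Let $(A_i^0,B_i^0)$ and $m_i$, $i\in[1,q]$, be given by Lemma~\ref{lem:pairs}. Then $q\le1/\beta$ and $\beta n/r\le m_i\le2|A_i^0|/r$. In particular, $|A_i^0|\ge2000Lm_i$, and every quantity below that is $O(\mu_0n)$ is less than every $m_i$. Let $K_i^0$ consist of $5Lm_i$ vertices from each of $A_i^0$ and $B_i^0$.

\begin{CLA}\label{cla:clean}
We can delete fewer than $2m_i$ vertices from each of $A_i^0$ and $B_i^0$ so that the remaining sets $A_i,B_i,K_i$ have the following properties. Here
\[
T=\bigcup_i(A_i\cup K_i),\qquad V_0=V(G)\setminus T,\qquad \Pi_i=A_i\setminus K_i,\qquad \Pi=\bigcup_i\Pi_i .
\]
\begin{enumerate}[(a)]
\item Every set $X$ of fewer than $2m_i$ vertices on one side of $(A_i,B_i)$ has at least $L|X|$ neighbors in $K_i$ on the other side.
\item $|N(X)\cap V_0|\ge D|X|$ whenever $|X|\le\theta n/(2D+2)$.
\item $|\Gamma(X)\cap\Pi|\ge\rho\theta n/8$ whenever $|X|\ge\xi n$.
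\end{enumerate}
\end{CLA}

\begin{proof}
Apply Lemma~\ref{lem:reserve} to $\bigcup_i(A_i^0\cup K_i^0)$, and delete the vertices that it removes. There are fewer than $\min_im_i$ of them. This gives (b), which further deletions preserve.

Next, repeatedly delete a set violating (a). Suppose the number of vertices deleted in this way from one side of the $i$th pair reaches $m_i$, and consider the first such moment. These vertices number fewer than $3m_i$, so they have fewer than $3Lm_i$ neighbors in what remains of $K_i^0$ on the other side. That set has at least $(5L-2)m_i$ vertices, which contradicts $m_i$-joinedness. So the process ends with (a) and with the stated bound on deletions.

Finally, $\sum_i|A_i^0\setminus\Pi_i|\le6L\sum_im_i\le24L\rho n/r\le\rho\theta n/8$. Thus (c) follows from Lemma~\ref{lem:pairs}(3).
\end{proof}

We now reserve small subgraphs that let us adjust the number of paths ending in each $A_i$. A \emph{switch of type} $(h,i,j,\ell)\in[1,q]^4$ consists of six distinct vertices
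\[
u,v\in V_0,\qquad p_1\in\Pi_h,\quad p_2\in\Pi_i,\quad p_3\in\Pi_j,\quad p_4\in\Pi_\ell
\]
with $uv,up_1,up_2,vp_3,vp_4\in E(G)$. When \emph{closed}, it contributes the path $p_1uvp_4$. When \emph{open}, it contributes the paths $p_1up_2$ and $p_3vp_4$. Opening it thus creates one more path end in $A_i$ and one more in $A_j$.

For each type, consider the maximum number of disjoint switches of that type. For some $a\le q^4$, none of these numbers lies in $[\mu_{a+1}n,\mu_an)$. Put $\mu=\mu_a$, and call a type \emph{rich} if its number is at least $\mu n$. Take a maximum disjoint family of each type that is not rich, and let $Z$ be the set of all their vertices. Then $|Z|=O(\mu^2n)$, and every switch that avoids $Z$ has a rich type.

Let $f=\lfloor\mu n/(12q^4)\rfloor$. Greedily choose a family $\mathcal S$ of disjoint switches with $2f$ of each rich type. This is possible because fewer than $\mu n$ vertices have been used before each step.

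Let $\Lambda$ be the graph on $[1,q]$, loops allowed, with an edge $ij$ for each rich type $(h,i,j,\ell)$. We call its components \emph{colors}. If $(h,i,j,\ell)$ is rich, then so are $(i,h,j,\ell)$ and $(h,i,\ell,j)$. Hence the four indices of a rich type have the same color. Give each vertex of $A_i\cup K_i$ the color of $i$.

Put $\Pi'=\Pi\setminus(Z\cup V(\mathcal S))$. By Claim~\ref{cla:clean}(c), we have $|\Gamma(X)\cap\Pi'|\ge\rho\theta n/16$ whenever $|X|\ge\xi n$. Choose $W_1\subseteq V_0$ maximal subject to $|W_1|<\xi n$ and $|\Gamma(W_1)\cap\Pi'|\le L|W_1|$. Then
\begin{equation}\label{eq:hall}
|\Gamma(X)\cap\Pi'|\ge L|X|\qquad\text{for all }X\subseteq V_0\setminus W_1\text{ with }|X|\le\frac{\rho\theta n}{16L}.
\end{equation}
Indeed, a violating set $X$ has size less than $\xi n$. Then $W_1\cup X$ has fewer than $2L\xi n$ neighbors in $\Pi'$, so it too has size less than $\xi n$, contrary to maximality.

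Let $W$ consist of $W_1$, $Z\cap V_0$, and the isolated vertices of $G[V_0\setminus(W_1\cup Z)]$. By \eqref{eq:large}, there are fewer than $\xi n$ vertices of the last kind. So $|W|=O(\mu^2n)$ and $|T\cup W|\le7\rho n$. Call the vertices of $V_0\setminus W$ \emph{ordinary}. Each ordinary vertex has an ordinary neighbor and at least $L$ neighbors in $\Pi'$.

\begin{CLA}\label{cla:colors}
All neighbors in $\Pi'$ of an ordinary vertex have one color, which we assign to that vertex. Adjacent ordinary vertices have the same color. There are at most $k$ colors, and no component of $\Lambda$ is bipartite.
\end{CLA}

\begin{proof}
Let $uv$ be an edge between ordinary vertices, and let $p\in\Pi_i$ and $p'\in\Pi_{i'}$ be neighbors of $u$ in $\Pi'$. Choose a neighbor $p''\in\Pi'$ of $v$ other than $p$ and $p'$, say $p''\in\Pi_j$. Since $L\ge4$, each of the paths $puvp''$ and $p'uvp''$ extends to a switch that avoids $Z$ and in which the ends of the path are $p_2$ and $p_3$. Thus $ij,i'j\in E(\Lambda)$. This proves the first two assertions. It also shows that if a component of $\Lambda$ is bipartite, then the ordinary vertices of that color induce a bipartite graph.

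Let $X$ be the set of ordinary vertices having the color of $i$. Since $|\Pi'\cap\Pi_i|\ge m_i$, all but fewer than $m_i$ vertices of $B_i\setminus(K_i\cup W)$ belong to $X$. So $|X|\ge\xi n$. As $\Gamma(X)\subseteq X\cup T\cup W$, we get $|X|\ge\theta n/2$ from \eqref{eq:large}. Hence there are at most $k$ colors.

Suppose that $G[X]$ is bipartite, with larger side $I$. Deleting $(X\setminus I)\cup T\cup W$ isolates every vertex of $I$. This set has at most $|I|+7\rho n<\frac32|I|$ vertices, contrary to toughness.
\end{proof}

\begin{CLA}\label{cla:forest}
We can color $W$ and find a linear forest $F_1$ on $O(\mu^2n)$ vertices such that
\begin{enumerate}[(a)]
\item the edges of $F_1$ between different colors form an Euler matching $E$ of the color classes, $|V(E)|\le4k$, and no path of $F_1$ contains two edges of $E$;
\item every vertex of $W$ has degree $2$ in $F_1$, every other vertex of $F_1$ has degree $1$, and $V(F_1)\cap T\subseteq V(E)$.
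\end{enumerate}
\end{CLA}

\begin{proof}
By Claim~\ref{cla:clean}(b), Lemma~\ref{lem:layers} applies to $W$ in $G[V_0]$. In the resulting order, give each $w\in W$ a color that occurs at least $D/k=L$ times in $\Phi(w)$. All vertices are now colored, and each class has at least $\theta n/2$ vertices. In both cases of the theorem, Lemma~\ref{lem:euler} gives an Euler matching $E$ with $|V(E)|\le4k$.

Start with $E$, and process $W$ in reverse order. When $w$ is reached, join it to vertices of its own color in $\Phi(w)\setminus V(E)$ until it has degree $2$. Direct the new edges away from $w$. The sets $\Phi(w)$ are disjoint, so every vertex receives at most one such edge. A vertex of $W$ can receive its edge only before it is processed. The new edges therefore form a forest of out-trees. Vertices of $V(E)$ receive no edge, so each tree contains at most one of them. Hence adding the matching $E$ creates no cycle, and (a) and (b) hold.
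\end{proof}

Discard from $\mathcal S$ the $O(\mu^2n)$ switches that meet $F_1$. For the moment, close $f$ switches of each rich type and open the others. Let $u_i\le\mu n$ be the number of ends in $A_i$ of the paths that they contribute. Extend $K_i\cap B_i$, using vertices of $B_i$ outside $V(F_1)\cup V(\mathcal S)$, to a set $B_i^*$ with
\[
|B_i^*|=|A_i|-\lfloor u_i/2\rfloor .
\]
This is possible because $|B_i^0|=2|A_i^0|$. Let $H_i$ be the bipartite subgraph of $G$ between $A_i$ and $B_i^*$, and put
\[
R=V(F_1)\cup V(\mathcal S)\cup\bigcup_iV(H_i).
\]
Then $|R|\le7\rho n\le\varepsilon\theta n/4$. By Lemma~\ref{lem:cover}, $G-R$ has a spanning linear forest $F_2$ with at most $4n/C=O(\mu^2n)$ components. All vertices of $F_2$ are ordinary, so each of its paths is monochromatic.

There are $O(\mu^2n)$ ordinary vertices of $F_1\cup F_2$ with degree less than $2$. By \eqref{eq:hall}, every nonempty set $X$ of them has at least $L|X|-4k\ge2|X|$ neighbors in $\Pi'\setminus V(E)$. By Hall's theorem, we can raise all these degrees to $2$ by adding edges to distinct vertices of $\Pi'\setminus V(E)$. Let $F$ be the resulting linear forest. It has $O(\mu^2n)$ paths and is disjoint from the switches. Its paths have their ends in $T$ and no inner vertex in any $H_i$. Its only edges between different colors are those of $E$.

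\begin{CLA}\label{cla:balance}
The switches can be set so that each rich type has both an open and a closed switch and the following holds. Let $\mathcal P$ consist of the paths of $F$ and the paths contributed by the switches, and let $U_i$ be the set of their ends in $H_i$. Then
\[
|U_i\cap A_i|-|U_i\cap B_i^*|=2(|A_i|-|B_i^*|)\qquad\text{for all }i\in[1,q].
\]
\end{CLA}

\begin{proof}
Let $e_i$ be the number of ends of $F$ in $A_i$ minus the number in $B_i^*$. Starting from the provisional setting, we must change the number of ends in $A_i$ by
\[
b_i=2\lfloor u_i/2\rfloor-u_i-e_i=O(\mu^2n).
\]
The sum of the $u_i$ over a color is even, since both ends of a switch path have the same color. The sum of the $e_i$ over a color is also even. To see this, add the degrees in $F$ over that color class, and recall that an even number of edges of $E$ leave the class.

Write $\mathbf 1_i$ for the $i$th unit vector. The vector $(b_i)$ has even sum on each color, so it is a sum of $O(\mu^2n)$ vectors $\pm\mathbf 1_i\pm\mathbf 1_j$ with $i$ and $j$ of the same color. By Claim~\ref{cla:colors}, such $i$ and $j$ are joined in $\Lambda$ by an odd walk and by an even walk, each of length $O(1)$. Alternating sums along these walks express $\mathbf 1_i+\mathbf 1_j$ and $\mathbf 1_i-\mathbf 1_j$ in terms of edges of $\Lambda$. Hence
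\[
(b_i)=\sum_{ij\in E(\Lambda)}z_{ij}(\mathbf 1_i+\mathbf 1_j)
\]
with integers $z_{ij}=O(\mu^2n)$. For each edge $ij$, choose a rich type $(h,i,j,\ell)$. Open $z_{ij}$ more switches of that type if $z_{ij}\ge0$, and close $-z_{ij}$ more otherwise. Each rich type had at least $f-O(\mu^2n)$ switches in each state. Since $f=\lfloor\mu n/(12q^4)\rfloor$ and $\mu\le\mu_0$ is small, both states still occur.
\end{proof}

The paths of $\mathcal P$ are disjoint, and their inner vertices are exactly the vertices outside $\bigcup_iV(H_i)$. Form a multigraph on $[1,q]$ with one edge for each path, joining the indices of its ends. All degrees are even by Claim~\ref{cla:balance}. For each rich type $(h,i,j,\ell)$, the multigraph contains the edges $hi$, $j\ell$, and $h\ell$, so each color is connected in it. By Claim~\ref{cla:forest}(a), the paths through $E$ connect the colors. Thus the multigraph has an Euler circuit. Following this circuit, join the paths of $\mathcal P$ into one cycle by auxiliary edges, each with both ends in some $U_i$.

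Now treat $i=1,\ldots,q$ in turn. Deleting the auxiliary edges in $U_i$ cuts the current cycle into paths whose ends define a perfect matching $M$ on $U_i$. We apply Lemma~\ref{lem:hub} to $H_i$ with $m=m_i$, $U=U_i$, and $K=K_i\setminus U_i$. Condition (1) holds since $|U_i|=O(\mu n)$, $|K_i|\le10Lm_i$, and $|A_i|\ge1000Lm_i$. Condition (2) follows from Claim~\ref{cla:clean}(a), since $K_i\cap U_i\subseteq V(E)$ and $L|X|-4k>2|X|$. Condition (3) is Claim~\ref{cla:balance}. So $H_i+M$ has a Hamiltonian cycle containing $M$.

Replace each edge of $M$ by the path that it represents. The new cycle contains all earlier vertices and all of $H_i$, and it has no auxiliary edge in $U_i$. After step $q$, we have a Hamiltonian cycle of $G$. This proves Theorem~\ref{thm:main}. \qed

\section{Proofs of Corollary~\ref{cor:host} and Theorem~\ref{thm:sharp}}

In an $(n,d,\lambda)$-graph, the number of adjacent ordered pairs in $X\times Y$ differs from $d|X||Y|/n$ by at most $\lambda\sqrt{|X||Y|}$. This is the expander mixing lemma~\cite{AS}.

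\begin{LEM}\label{lem:mixing}
Let $C\ge1$, and let $G$ be a spanning subgraph of an $(n,d,\lambda)$-graph, with minimum degree at least $\alpha d$. If $\alpha d>2\lambda\sqrt{2C}$, then $G$ is an $(\alpha/4,C)$-expander.
\end{LEM}

\begin{proof}
If $|X|\le\alpha n/(4C)$ and $|N(X)|<C|X|$, then $|N[X]|\le2C|X|\le\alpha n/2$. The mixing lemma for $X$ and $N[X]$ gives $\alpha d|X|\le\alpha d|X|/2+\lambda\sqrt{2C}\,|X|$, a contradiction.
\end{proof}

Corollary~\ref{cor:host} follows from Lemma~\ref{lem:mixing} and Theorem~\ref{thm:main} with $\eta=\alpha/4$.

For Theorem~\ref{thm:sharp}, we use the non-bipartite Ramanujan graphs of Lubotzky, Phillips, and Sarnak~\cite{LPS}. For arbitrarily large fixed $d$, these are $(n,d,2\sqrt{d-1})$-graphs whose order and girth tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Choose $\sigma\in(0,1/100]$ with $t(2/3+500\sigma)\le1$, and put $C'=C+4$. Let $J$ be one of these graphs, with $d$ large in terms of $\sigma$ and $C$, and with girth at least $C$ and large order $n$. By the mixing lemma, any two sets of at least $\sigma n$ vertices, not necessarily disjoint, are joined by an edge of $J$.

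Assign the vertices independently to sets $S,T,B$ with probabilities $\frac15-2\sigma$, $\frac25$, and $\frac25+2\sigma$. By Chernoff's bound and the local lemma~\cite{AS}, in some outcome every neighborhood meets the three sets in these proportions up to an error $\sigma$. By double counting, the same holds for $V(J)$. Hence
\[
|T|/2-4\sigma n\le|S|<|T|/2\qquad\text{and}\qquad|B|\ge|T|.
\]
Let $G$ consist of $J-T$, all $S$--$T$ edges of $J$, and a maximal matching of $J$ between $T$ and $B$. The matching misses fewer than $\sigma n$ vertices of $T$. A $2$-factor would need at least $|T|>2|S|$ edges between $T$ and $S$, so $G$ has none. The minimum degree of $G$ is at least $d/6$. By Lemma~\ref{lem:mixing}, $G$ is both a $(1/24,C)$-expander and a $(1/24,C')$-expander.

Let $c=c(G-X)\ge2$, and suppose first that $|X|\le n/100$. Call a component of $G-X$ \emph{small} if it has at most $n/(24C')$ vertices. If the small components had at least $n/(48C')$ vertices in total, then some union of them would have between $n/(48C')$ and $n/(24C')$ vertices, and hence more than $|X|$ neighbors. So their union has fewer vertices than this, and by expansion it has at most $|X|/C'$.

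Every other component has at least $n/24-C'-|X|\ge n/40$ vertices. If it has at least $\sigma n$ vertices in $T$, then it contains all but at most $\sigma n+|X|$ vertices of $S$. In any case it has at least $\sigma n$ vertices outside $T$, so there is at most one such component. Thus $c\le1+|X|/C'$, which gives $|X|\ge C'$ and $|X|\ge2c$. In particular, $\kappa(G)\ge C$.

Now suppose $|X|>n/100$. Fewer than $\sigma n$ components meet $S\cup B$. The others are single vertices, forming a set $I\subseteq T$. If $|I|\ge\sigma n$, then
\[
|X|\ge(|S|-\sigma n)+(|I|-\sigma n)\ge\tfrac32|I|-6\sigma n,
\]
and the resulting bound is trivial if $|I|<\sigma n$. Hence $c\le\frac23|X|+5\sigma n\le(\frac23+500\sigma)|X|$, and $G$ is $t$-tough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We use the subdivided complete graph from~\cite{ShanT}, with a block in place of every vertex. Choose an even $q\ge6$ with $t(1/2+2/q)\le1$. Put $s=q/2-1$, $b=q+\binom q2$, and $\eta=1/(24b)$. Fix an integer $M\ge2(C+1)(1+s+b)$. Let $J$ be a Ramanujan graph of large degree, much larger order, and girth at least $C$. It is a $(1/4,3C)$-expander by Lemma~\ref{lem:mixing}. It is $M$-tough by Alon's theorem~\cite{Alon} that an $(n,d,\lambda)$-graph has toughness greater than $\frac13\bigl(d^2/(\lambda d+\lambda^2)-1\bigr)$.

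Take $b$ disjoint copies of $J$, called \emph{blocks} and denoted by $H_i$ for $i\in[1,q]$ and $T_{ij}$ for $1\le i<j\le q$. Join $T_{ij}$ to each of $H_i$ and $H_j$ by one edge, called a \emph{link}. Add an independent set $S$ of $s$ vertices, each with $M$ neighbors in every block. Within each block, choose the ends of the new edges pairwise at distance at least $C$. The resulting graph $G$ has girth at least $C$.

Let $|X|\le\eta|V(G)|/C$, so that $|X|\le|V(J)|/(12C)$. If $|X\setminus S|\ge|X|/3$, then expansion inside the blocks gives $|N(X)|\ge C|X|$. Otherwise $X$ meets $S$ and $|X|\le2s$, so $|N(X)|\ge M-2s\ge C|X|$. Thus $G$ is an $(\eta,C)$-expander.

A Hamiltonian cycle has a positive even number of edges leaving each block. Since $H_i$ has an odd number of links, the cycle either joins $H_i$ to $S$ or omits a link at $H_i$. If it omits $h$ links at $T_{ij}$, then it has at least $h$ edges from $T_{ij}$ to $S$. So it has at least $q>2s$ edges at $S$, which is impossible.

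Finally, let $c=c(G-X)\ge2$. If some block contains at least $M$ vertices of $X$, then $c\le|X|/M+b+s\le|X|/2$. Otherwise every block stays connected and keeps a neighbor of each vertex of $S$, so $S\subseteq X$. Let $x=|X\setminus S|$. At most $x$ links are destroyed. Suppose that $a$ components meet $\bigcup_iH_i$ and $y$ do not. Then $x\ge2y$. Also $x\ge(a-1)q/2$, since at least that many pairs $H_i,H_j$ are separated. As $s\ge2$,
\[
c=a+y\le1+\frac{2x}q+\frac x2\le\Bigl(\frac12+\frac2q\Bigr)|X|.
\]
Hence $G$ is $t$-tough.
\end{proof}

\end{document}
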